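\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\pack}{\chi^{\star}_{\ell}}
\newcommand{\Line}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The asymptotic list packing number of line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that each edge of a simple graph of large maximum degree $\varDelta$
has a list of $k$ colours, where
$k\ge\varDelta+3\varDelta^{2/3}\log^3\varDelta$. We prove that there are $k$
proper edge-colourings which together use every colour of every list exactly
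once. The list packing number of a line graph is therefore asymptotic to its
clique number, as conjectured by Cambie, Cames van Batenburg, Davies and Kang.
The result extends to hypergraphs with bounded edge size and small codegrees,
giving a packing version of Kahn's list colouring theorem. The main step is an
exact result on the chromatic index of hypergraphs in which no edge contains
two vertices of nearly maximum degree. We also show that lists of size $n$ are
not sufficient for the packing version of the $n\times n$ Dinitz problem when
$n\ge2$.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be a finite graph or hypergraph. A \textit{$k$-list assignment} $L$
gives each edge $e$ of $G$ a set $L(e)$ of $k$ colours. An
\textit{$L$-colouring} is a choice of $\phi(e)\in L(e)$ for each edge, such that
distinct edges with a common vertex have different colours. An
\textit{$L$-packing} is a sequence of $L$-colourings $\phi_1,\ldots,\phi_k$
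such that
\[
   \{\phi_1(e),\ldots,\phi_k(e)\}=L(e)\qquad\text{for every edge $e$.}
\]
The least $k$ for which every $k$-list assignment has a packing is the
\textit{list packing number} of the line graph $\Line(G)$, written
$\pack(\Line(G))$. It is at least the maximum degree $\varDelta$ of~$G$. We will
show that for simple graphs this trivial bound is asymptotically correct.

The problem of finding a single $L$-colouring has a long history. Dinitz asked
whether lists of size $n$ are sufficient for $K_{n,n}$; see~\cite{ERT}.
Galvin~\cite{Galvin} proved that they are, and more generally that lists of
size $\varDelta$ are sufficient for all bipartite multigraphs.
Kahn~\cite{Kahn} showed that lists of size $(1+o(1))\varDelta$ are sufficient
for simple graphs, and for hypergraphs with bounded edge size and codegrees
$o(\varDelta)$. This extended the theorem of Pippenger and Spencer~\cite{PS} on
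the chromatic index. Molloy and Reed~\cite{MR} obtained a power saving in the
error term.

List packing was introduced by Cambie, Cames van Batenburg, Davies and
Kang~\cite{CCDK}; see also~\cite{CCDK2}. Among the problems posed
in~\cite{CCDK} is the conjecture that line graphs with clique number $\omega$
have list packing number $(1+o(1))\omega$, with the line graph of $K_{n,n}$
singled out because of its connection with Latin squares. They proved that the
list packing number of any graph is at most one more than the sum of its
maximum degree and its list chromatic number. Together with Kahn's theorem,
this gives $\pack(\Line(G))\le(3+o(1))\varDelta$ for simple graphs, which is
the best earlier bound that we know of. In a different direction, a matching
theorem of Delcourt and Postle~\cite{DP} gives $(1-o(1))k$ pairwise disjoint
$L$-colourings when $k$ is slightly larger than~$\varDelta$. The difficulty
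lies in the remaining ones, since the lists shrink as colourings are removed
and the last colouring is completely forced.

Hypergraphs in this paper may have repeated edges. For a set $S$ of vertices
of a hypergraph $H$, let $d_H(S)$ be the number of edges containing~$S$. This
is a \textit{degree} if $\abs S=1$ and a \textit{codegree} if $\abs S=2$. The
\textit{chromatic index} $\chi'(H)$ is the least number of matchings into which
the edges can be partitioned. Logarithms are natural. For a fixed integer
$r\ge2$, define
\[
    \eps(x):=x^{-1/(r+1)}\log^3x .
\]

\begin{theorem}\label{t:main}
For each integer $r\ge2$ there is a constant $\mu_0$ with the following
property. Let $G$ be a hypergraph and let $\varDelta,C,k$ be positive integers
such that
\begin{itemize}\itemsep=0pt
 \item[A1.] every edge has at most $r$ vertices and every degree is at
    most~$\varDelta$;
 \item[A2.] every codegree is at most $C$, and $\mu:=\varDelta/C\ge\mu_0$;
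 \item[A3.] $k\ge(1+3\eps(\mu))\varDelta$.
\end{itemize}
Then $G$ has an $L$-packing for every $k$-list assignment~$L$.
\end{theorem}

There is no restriction on the number of vertices or on the total number of
colours. The error term tends to zero whenever $C=o(\varDelta)$, so the theorem
applies throughout the range of Kahn's theorem in~\cite{Kahn}. For simple
graphs we can take $r=2$ and $C=1$. The clique number of $\Line(G)$ is then
$\varDelta$ for $\varDelta\ge3$, so the next statement proves the conjecture.

\begin{corollary}\label{c:graphs}
If $G$ is a simple graph whose maximum degree $\varDelta$ is sufficiently
large, then
\[
   \varDelta\le\pack(\Line(G))\le
   \varDelta+\bigl\lceil3\varDelta^{2/3}\log^3\varDelta\bigr\rceil .
\]
\end{corollary}

We obtain Theorem~\ref{t:main} from a statement that does not mention lists.
Fournier~\cite{Fournier} proved that the chromatic index of a simple graph
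equals its maximum degree if the vertices of maximum degree are pairwise
non-adjacent. The following is an analogue for hypergraphs. In contrast to the
bounds in~\cite{PS,Kahn,MR}, its conclusion has no error term.

\begin{theorem}\label{t:index}
For each integer $r\ge2$ there is a constant $\lambda_0$ with the following
property. Let $H$ be a hypergraph whose vertices are partitioned into sets $A$
and $B$, and let $C,k$ be positive integers such that
\begin{itemize}\itemsep=0pt
 \item[B1.] every edge has at most one vertex in $A$ and at most $r$ vertices
    in~$B$;
 \item[B2.] every codegree is at most $C$, and $\lambda:=k/C\ge\lambda_0$;
 \item[B3.] the degrees in $A$ are at most $k$, and those in $B$ are at most
    $(1-2\eps(\lambda))k$.
\end{itemize}
Then $\chi'(H)\le k$.
\end{theorem}

The complete graph $K_{k+1}$ with $k$ even shows that B1 cannot be relaxed to
allow two vertices in~$A$.

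In Section~\ref{s:reduce} we reduce Theorem~\ref{t:index} to the case of
bounded codegrees and exact degrees. That case is treated in
Section~\ref{s:label} by R\"odl's nibble method~\cite{Rodl}, after setting aside
a random reserve in the manner of Molloy and Reed~\cite{MR}. What remains
after the nibble is one bipartite perfect matching problem for each vertex
of~$A$. We separate these problems by a random sparsification and solve them
by Hall's theorem. Completing a nibble with matchings from a reserve is also a
feature of the proof of the Erd\H os--Faber--Lov\'asz conjecture by Kang,
Kelly, K\"uhn, Methuku and Osthus~\cite{KKKMO}.

Theorems~\ref{t:main} and~\ref{t:index} are proved in
Section~\ref{s:proofmain}. Section~\ref{s:dinitz} gives a lower bound for
$K_{n,n}$ and two applications. The probabilistic tools, including a full
proof of the version of the nibble that we need, are in
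Section~\ref{s:appendix}.

\section{Reduction to bounded codegrees and exact degrees}\label{s:reduce}

The two lemmas in this section are deterministic. The first uses the rounding
argument of Beck and Fiala~\cite{BF}, modified so that no error is made
on~$A$. Put $h:=\binom{r+2}2$. An edge with at most $r+1$ vertices has at most
$h$ subsets of size one or two.

\begin{lemma}\label{l:split}
Suppose that $H$ satisfies B1, and that every vertex of $A$ has degree exactly
$k=k_1+k_2$, where $k_1,k_2$ are positive integers. Then the edges of $H$ can
be partitioned into hypergraphs $H_1,H_2$ such that, for $j=1,2$, every vertex
of $A$ has degree exactly $k_j$ in $H_j$, and
\[
   \Bigl|\,d_{H_j}(S)-\frac{k_j}{k}\,d_H(S)\Bigr|\le2h
   \qquad\text{whenever $\abs S\in\{1,2\}$.}
\]
\end{lemma}
\begin{proof}
We modify a vector $(x_e)\in[0,1]^{E(H)}$, starting from $x_e=k_1/k$ and
preserving the equations $\sum_{e\ni a}x_e=k_1$ for $a\in A$. Call an edge
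\textit{fractional} if $0<x_e<1$. Call a set $S$ of size one or two
\textit{crowded} if it is contained in more than $2h$ fractional edges.

Suppose there are $f>0$ fractional edges. A vertex of $A$ that lies in one of
them lies in at least two, because $k_1$ is an integer. By B1, there are at
most $f/2$ such vertices. There are at most $hf/(2h+1)<f/2$ crowded sets.
Hence some nonzero vector supported on the fractional edges has sum zero over
the edges at each $a\in A$, and over the edges containing each crowded set.
Move $(x_e)$ in this direction until another coordinate reaches 0 or~1.

Repeat until no fractional edges remain, and let $H_1$ consist of the edges
with $x_e=1$. The sum $\sum_{e\supseteq S}x_e$ is constant while $S$ is
crowded, and changes by at most $2h$ in total afterwards. This proves the
claims for $H_1$, and those for $H_2$ follow by subtraction.
\end{proof}

Call a hypergraph on $A\cup B$ \textit{$(k,\varDelta)$-regular} if every edge
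has exactly one vertex in $A$ and exactly $r$ in $B$, all degrees in $A$
equal~$k$, and all degrees in $B$ equal~$\varDelta$.

\begin{lemma}\label{l:regular}
Let $k,\varDelta,C$ be positive integers. Suppose that $H$ satisfies B1, with
degrees at most $k$ in $A$, degrees at most $\varDelta$ in $B$, and codegrees
at most~$C$. Then there is a $(k,\varDelta)$-regular hypergraph $H'$ with
codegrees at most $C$ and $\chi'(H')\ge\chi'(H)$.
\end{lemma}
\begin{proof}
Enlarge the edges using new vertices of degree one, so that each has exactly
one vertex in $A$ and $r$ in~$B$. Then add isolated vertices so that
$\abs A=\varDelta n$ and $\abs B=rkn$ for some~$n$. Attach to each vertex as
many \textit{stubs} as it lacks edges. There are $k\varDelta n-\abs{E(H)}$
stubs in $A$ and $r$ times as many in~$B$. So we can partition the stubs into
groups, each having one stub in $A$ and $r$ in~$B$.

Let $\varGamma$ be a vector space over $\mathbb F_3$ with one basis vector
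$\gamma_z$ for each stub~$z$, and write $v(z)$ for the vertex of~$z$. The vertex
classes of $H'$ are $A\times\varGamma$ and $B\times\varGamma$. For each
$g\in\varGamma$, it has an \textit{old} edge $e\times\{g\}$ for each
$e\in E(H)$, and a \textit{new} edge $\{(v(z),g+\gamma_z):z\in Q\}$ for each
group~$Q$. Each stub at $v$ contributes exactly one new edge at each vertex
$(v,g)$, so $H'$ is $(k,\varDelta)$-regular.

The second coordinates of two vertices of a new edge differ by
$\gamma_z-\gamma_{z'}\ne0$. This difference determines the ordered pair
$(z,z')$, so the two vertices lie in no other new edge and in no old edge.
Thus the codegrees are at most~$C$. Finally, the old edges include a copy
of~$H$.
\end{proof}

\section{Partition into matchings}\label{s:label}

Most of this section is occupied by the proof of the following special case.

\begin{lemma}\label{l:bounded}
Fix $r\ge2$ and $C\ge1$, and let $k$ be sufficiently large. Suppose that $H$
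satisfies B1, with degrees at most $k$ in $A$, degrees at most
$(1-\eps(k))k$ in $B$, and codegrees at most~$C$. Then $\chi'(H)\le k$.
\end{lemma}

Until the end of Section~\ref{s:finish}, asymptotic notation refers to
$k\to\infty$ with $r$ and $C$ fixed, and is uniform over all other choices. We
write $x\pm y$ for a number in $[x-y,x+y]$. An event is \textit{negligible} if
its probability is at most $e^{-\Omega(\log^2k)}$.

By Lemma~\ref{l:regular}, we can assume that $H$ is $(k,\varDelta)$-regular
with $\varDelta=\lfloor(1-\eps(k))k\rfloor$. We will refer to the edges of $H$
as \textit{items}, and write $a(e)$ for the vertex of the item $e$ in~$A$. The
task is to give each item a \textit{label} from $\{1,\ldots,k\}$ so that
intersecting items have different labels.

A \textit{slot} is a pair $(v,i)$ consisting of a vertex of $H$ and a label. It
is an \textit{$A$-slot} or a \textit{$B$-slot} according to the class of~$v$.
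For an item $e$ and a label $i$, define the \textit{cell}
\[
    [e,i]:=\{e\}\cup\{(v,i):v\in e\}.
\]
It consists of one item, one $A$-slot and $r$ $B$-slots, and we say that it is
a cell \textit{at}~$a(e)$. Any two distinct items or slots lie together in at
most $C$ cells. We have $\chi'(H)\le k$ if and only if some family of pairwise
disjoint cells covers every item.

Put $s:=r+2$ and define
\begin{equation}\label{deltadef}
\begin{split}
   \theta&:=\frac1{8s},\qquad \sigma:=1-\theta,\qquad \delta:=\sigma^T,\\
   T&:=\max\bigl\{t\in\mathbb Z:\sigma^{(s-1)t}k\ge\log^3k\bigr\}.
\end{split}
\end{equation}
The number $\delta$ will be the proportion of items missed by the nibble.
Also define
\[
   p:=1-\varDelta/k,\qquad d:=\delta p^rk,\qquad b:=2\delta^2p^{r-1}k .
\]
We have $p=(1+o(1))\eps(k)$ and $\delta^{r+1}k=\Theta(\log^3k)$. Since $r\ge2$,
it follows that $\delta=O(k^{-1/(r+1)}\log k)$. Therefore
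\begin{equation}\label{sizes}
   \frac db=\frac p{2\delta}=\Omega(\log^2k)
   \qquad\text{and}\qquad b=\Omega(\log^5k).
\end{equation}

\subsection{The reserve}

We will declare some of the $B$-slots to be \textit{reserved}. A cell is
\textit{ordinary} if none of its $B$-slots is reserved, and \textit{spare} if
all of them are. Other cells will not be used.

\begin{lemma}\label{l:reserve}
The reserved slots can be chosen so that the following hold.
\begin{itemize}\itemsep=0pt
 \item[(a)] Each item, each $A$-slot and each unreserved $B$-slot lies in
   $(1-p)^rk\pm k^{1/2}\log k$ ordinary cells.
 \item[(b)] Each item and each $A$-slot lies in $(1+o(1))p^rk$ spare cells.
   Each reserved $B$-slot lies in $(1+o(1))p^{r-1}k$ spare cells.
 \item[(c)] Let $a\in A$ and let $x$ be an integer with
   $1\le x\le0.55\,\delta k$. If $X$ is a set of at most $x$ items containing
   $a$, and $Y$ is a set of at most $x$ labels, then at most $0.6\,dx$ of the
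   cells $[e,i]$ with $e\in X$ and $i\in Y$ are spare.
\end{itemize}
\end{lemma}
\begin{proof}
Reserve the $B$-slots independently with probability~$p$. For an item or an
$A$-slot, the expected numbers of ordinary and spare cells containing it are
$(1-p)^rk$ and $p^rk$. For a $B$-slot, count the cells containing it whose
\textit{other} $B$-slots are all unreserved, and those whose other $B$-slots
are all reserved. The expectations are $(1-p)^{r-1}\varDelta=(1-p)^rk$ and
$p^{r-1}\varDelta=(1+o(1))p^{r-1}k$.

Each of these counts is a sum of indicators, and the codegree bound shows that
each indicator shares a random choice with at most $rC$ others.
By~\eqref{sizes}, each count has mean $m\ge\log^3k$. So, by
Lemma~\ref{l:concentration}(b), a deviation of more than $m^{1/2}\log k$ is
negligible.

For (c), it suffices to consider $\abs X=\abs Y=x$. The expected number of
spare cells is $p^rx^2\le0.55\,dx$. Each $B$-slot lies in at most $C$ cells
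at~$a$, so Lemma~\ref{l:concentration}(b) applies again. The probability that
(c) fails for a given $a$ is therefore at most
$\sum_{x\ge1}k^{2x}e^{-\Omega(dx)}$, and this event is negligible.

Each of the events considered depends on $O(k^2)$ slots, and each slot affects
$O(k)$ events. Lemma~\ref{l:local} shows that all of them can be avoided.
\end{proof}

\subsection{Labelling most of the items}

We need a version of the nibble that controls the uncovered vertices locally,
however large the hypergraph is. The exponent it achieves is that of Alon, Kim
and Spencer~\cite{AKS}. Control of much more general statistics is given by
Ehard, Glock and Joos~\cite{EGJ}, under a bound on the size of the hypergraph.

Given a matching, call a set of vertices \textit{free} if the matching covers
none of them. A \textit{test family} is a family $\calT$ of at most $k$ sets of
vertices, all of the same size $j\in\{1,2\}$, such that no vertex is in more
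than $C$ of the sets and $\delta^j\abs\calT\ge\log^3k$.

\begin{lemma}\label{l:nibble}
Fix $s\ge4$ and $C\ge1$, let $k$ be sufficiently large, and define $\delta$
by~\eqref{deltadef}. Let $F$ be an $s$-uniform hypergraph with codegrees at
most $C$ and all degrees $D_0\pm k^{1/2}\log k$, where $k/2\le D_0\le k$.
Suppose we are given a collection of test families, with each vertex occurring
in at most $k^2$ of them. Then $F$ has a matching for which each of the given
families $\calT$ has $(1+o(1))\delta^j\abs\calT$ free members, where $j$ is
the size of its members.
\end{lemma}

The proof is in Section~\ref{s:nibble}. Now fix a reserve as in
Lemma~\ref{l:reserve}. Given a family $M$ of disjoint ordinary cells, call a
spare cell \textit{live} if neither its item nor its $A$-slot is covered
by~$M$. A live cell is disjoint from every cell of~$M$, since its $B$-slots are
reserved.

\begin{lemma}\label{l:partial}
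There is a family $M$ of pairwise disjoint ordinary cells with the following
properties.
\begin{itemize}\itemsep=0pt
 \item[(a)] For each $a\in A$, the number of uncovered items containing $a$
   equals the number of uncovered slots $(a,i)$. This number $m_a$ is
   $(1+o(1))\delta k$.
 \item[(b)] Each uncovered item and each uncovered $A$-slot lies in
   $(1+o(1))d$ live cells.
 \item[(c)] Each $B$-slot lies in at most $b$ live cells.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F$ be the hypergraph whose vertices are the items, the $A$-slots and the
unreserved $B$-slots, and whose edges are the ordinary cells. By
Lemma~\ref{l:reserve}(a), it satisfies the conditions of Lemma~\ref{l:nibble}
with $D_0=(1-p)^rk$. We use the following families:
\begin{itemize}\itemsep=0pt
 \item[(i)] for each $a\in A$, the singletons $\{e\}$ with $a(e)=a$;
 \item[(ii)] for each item $e$, the singletons $\{(a(e),i)\}$ with $[e,i]$
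    spare;
 \item[(iii)] for each $A$-slot $(a,i)$, the singletons $\{e\}$ with $a(e)=a$
    and $[e,i]$ spare;
 \item[(iv)] for each reserved slot $(v,i)$, the pairs $\{e,(a(e),i)\}$ with
    $v\in e$ and $[e,i]$ spare.
\end{itemize}
By Lemma~\ref{l:reserve}(b), the value of $\delta^j\abs\calT$ is $\delta k$
in~(i), $(1+o(1))d$ in (ii) and~(iii), and $(\frac12+o(1))b$ in~(iv). All of
these exceed $\log^3k$ by~\eqref{sizes}. No vertex of $F$ is in more than $C$
members of one family, and each occurs in $O(k)$ families.

Let $M$ be the matching given by Lemma~\ref{l:nibble}. The three estimates
follow from families (i), (ii)--(iii) and (iv), respectively. The equality
in~(a) holds because there are exactly $k$ items and $k$ slots at $a$, and each
cell at $a$ contains one of each.
\end{proof}

\subsection{Labelling the remaining items}\label{s:finish}

Fix $M$ as in Lemma~\ref{l:partial}. For $a\in A$, let $R_a$ be the bipartite
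graph whose two sides are the uncovered items and the uncovered slots at~$a$,
and whose edges are the live cells at~$a$. Say that two distinct live cells
\textit{clash} if they share a $B$-slot. We seek perfect matchings in all the
graphs $R_a$ such that no two of their cells clash.

A \textit{Hall pair} for $R_a$ consists of sets $X,Y$, one in each side, with
$\abs X+\abs Y=m_a+1$. Its \textit{order} is $\min\{\abs X,\abs Y\}$, which is
at least~1. By Hall's theorem, a spanning subgraph of $R_a$ has a perfect
matching if it has an edge between $X$ and $Y$ for every Hall pair.

\begin{lemma}\label{l:hall}
The graph $R_a$ has at most $2k^{2x}$ Hall pairs of order~$x$. For each of
them, there are at least $\frac13dx$ edges of $R_a$ between $X$ and~$Y$.
\end{lemma}
\begin{proof}
Let $X$ be the smaller set, and let $Y'$ be the complement of $Y$ in its side.
Then $\abs X=x$ and $\abs{Y'}=x-1$, which gives the first claim. Since
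$x\le\frac12(m_a+1)\le0.55\,\delta k$, Lemma~\ref{l:reserve}(c) shows that at
most $0.6\,dx$ edges join $X$ to~$Y'$. By Lemma~\ref{l:partial}(b), there are
$(1+o(1))dx$ edges incident with~$X$.
\end{proof}

Now \textit{activate} the live cells independently with probability
$\alpha:=1/(4rb)$. Call a cell \textit{good} if it is activated and clashes
with no activated cell.

\begin{lemma}\label{l:good}
Let $W$ be a set of $N$ live cells at the same vertex $a\in A$. The probability
that $W$ contains no good cell is at most $3e^{-\Omega(\alpha N)}$.
\end{lemma}
\begin{proof}
A live cell clashes with at most $rb$ cells altogether, by
Lemma~\ref{l:partial}(c). It clashes with at most $rC$ cells at~$a$, by the
codegree bound.

First expose the activations of the cells that are not at~$a$. Let $Z$ be the
number of clashes between a cell of $W$ and one of these activated cells. At
most $rbN$ activations affect $Z$, each by at most $rC$, and
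$\E Z\le\alpha rbN=N/4$. By Lemma~\ref{l:concentration}(a),
\[
    \Prob(Z\ge N/2)\le2e^{-\Omega(N)}.
\]

Suppose that $Z<N/2$. Then at least $N/2$ cells of $W$ clash with none of the
cells activated so far. The graph of clashes among the live cells at $a$ has
maximum degree at most~$rC$. We can therefore choose greedily at least
$N/\bigl(2(rC+1)^2\bigr)$ of these cells of $W$ whose closed neighbourhoods in
that graph are pairwise disjoint. When the activations at $a$ are exposed, the
chosen cells are good independently, each with probability at least
$\alpha(1-\alpha)^{rC}\ge\alpha/2$. So the conditional probability that none
is good is at most $e^{-\Omega(\alpha N)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bounded}]
By~\eqref{sizes}, $\alpha d=\Omega(\log^2k)$. Lemmas~\ref{l:hall}
and~\ref{l:good} show that the probability that the good cells at $a$ contain
no perfect matching of $R_a$ is at most
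\[
    \sum_{x\ge1}6k^{2x}e^{-\Omega(\alpha dx)}=e^{-\Omega(\log^2k)}.
\]
This event depends only on the live cells at $a$ and the cells that clash with
them, of which there are $k^{O(1)}$. Each live cell affects at most $rb+1$ such
events. By Lemma~\ref{l:local}, there is an outcome in which every $R_a$ has a
perfect matching of good cells.

The cells of these perfect matchings have distinct items and distinct
$A$-slots. They share no $B$-slots because they are good, and they are disjoint
from the cells of $M$ because they are live. Together with $M$ they cover every
item, so $\chi'(H)\le k$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:index}}
\label{s:proofmain}

\begin{proof}[Proof of Theorem~\ref{t:index}]
By adding edges of size one, we can assume that all degrees in $A$ are
exactly~$k$. Let $j:=\lfloor\log_2C\rfloor$. Split $H$ by Lemma~\ref{l:split},
with $k_1$ and $k_2$ as equal as possible, and split the resulting hypergraphs
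in the same way, for $j$ generations in all. This gives $2^j$ hypergraphs. In
each of them, all vertices of $A$ have the same degree $k'$, which is
$\lfloor k/2^j\rfloor$ or $\lceil k/2^j\rceil$. Thus
$\lambda-1\le k'\le3\lambda$, and the values of $k'$ sum to~$k$.

Each split multiplies the error accumulated so far by at most $\frac23$, and
then adds at most~$2h$. So each final hypergraph $H'$ satisfies
\[
    d_{H'}(S)\le\frac{k'}k\,d_H(S)+6h\qquad\text{for $\abs S\in\{1,2\}$.}
\]
In particular, its codegrees are at most $6h+3$, which depends only on~$r$. Its
degrees in $B$ are at most $(1-2\eps(\lambda))k'+6h$. For large $\lambda$ we
have $\eps(k')\le\frac32\eps(\lambda)$ and $6h\le\frac12\eps(\lambda)k'$, so
these degrees are at most $(1-\eps(k'))k'$. Lemma~\ref{l:bounded} now gives
$\chi'(H')\le k'$, and summing over $H'$ gives $\chi'(H)\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
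Let $A:=E(G)$, and let $B$ be the set of pairs $(v,c)$ where $v\in V(G)$ and
$c$ is a colour from one of the lists. For each $e\in E(G)$ and $c\in L(e)$,
give $H$ the edge
\[
     e_c:=\{e\}\cup\{(v,c):v\in e\}.
\]
Then B1 holds, the degrees in $A$ equal $k$, the degrees in $B$ are at most
$\varDelta$, and the codegrees are at most~$C$. Also $\lambda=k/C\ge\mu$. If
$\mu_0$ is large, then $\eps(\lambda)\le\eps(\mu)\le\frac16$, and so
\[
   (1-2\eps(\lambda))k\ge(1-2\eps(\mu))(1+3\eps(\mu))\varDelta\ge\varDelta .
\]
By Theorem~\ref{t:index}, the edges of $H$ can be partitioned into matchings
$M_1,\ldots,M_k$. Since each $e\in A$ has degree $k$, each $M_i$ contains
exactly one of the edges $e_c$. Define $\phi_i(e)$ to be the corresponding
colour~$c$. Each $\phi_i$ is an $L$-colouring because $M_i$ is a matching, and
each $c\in L(e)$ equals $\phi_i(e)$ for exactly one~$i$.
\end{proof}

\section{The Dinitz problem and other applications}\label{s:dinitz}

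The edges of $K_{n,n}$ correspond to the positions of an $n\times n$ array, and
an $L$-colouring fills the array from the lists with no repetition in any row
or column. The next result shows that Galvin's theorem has no exact analogue
for packings. For $n=2$, the lower bound is the known fact that a $4$-cycle
has list packing number greater than two~\cite{CCDK}.

\begin{theorem}\label{t:dinitz}
For $n\ge2$ we have
\[
    n+1\le\pack(\Line(K_{n,n}))\le n+O(n^{2/3}\log^3n).
\]
\end{theorem}
\begin{proof}
The upper bound follows from Corollary~\ref{c:graphs}. For the lower bound,
let $P:=\{1,\ldots,n\}$. Give position $(1,1)$ the list
$(P\setminus\{1\})\cup\{0\}$, give the other positions of the first row the
list $(P\setminus\{2\})\cup\{0\}$, and give all remaining positions the
list~$P$.

In any $L$-colouring $\phi$, rows $2,\ldots,n$ form a Latin rectangle on~$P$.
Let $y_j$ be the element of $P$ missing from column $j$ of this rectangle. Then
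$y_1,\ldots,y_n$ is a permutation of $P$, and $\phi(1,j)\in\{y_j,0\}$ for
each~$j$. If $y_1=1$, then $y_j=2$ for some $j\ge2$. This forces
$\phi(1,1)=\phi(1,j)=0$, which is not allowed. Hence every $L$-colouring uses
colour 1 in one of the $n-1$ positions $(2,1),\ldots,(n,1)$. Among any $n$
colourings, two must use it in the same position, so there is no $L$-packing.
\end{proof}

We do not know whether $\pack(\Line(G))-\varDelta$ is bounded for simple
graphs, or even for $G=K_{n,n}$.

Choosing one colouring uniformly from a packing gives the following
consequence. In the terminology of Dvo\v r\'ak, Norin and Postle~\cite{DNP}, it
says that these list assignments are weighted $1/k$-flexible. The constant
$1/k$ is best possible, as is seen by taking all weights equal.

\begin{corollary}\label{c:flexible}
Under assumptions A1--A3, every $k$-list assignment $L$ has a random
$L$-colouring $\phi$ such that $\Prob(\phi(e)=c)=1/k$ for all $e$ and all
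$c\in L(e)$. In particular, for any nonnegative weights $w(e,c)$, some
$L$-colouring $\phi$ satisfies
\[
    \sum_e w(e,\phi(e))\ge\frac1k\sum_e\sum_{c\in L(e)}w(e,c).
\]
\end{corollary}

Theorem~\ref{t:index} also gives decompositions into rainbow matchings.

\begin{corollary}\label{c:rainbow}
Let $G$ be a properly edge-coloured simple graph of sufficiently large maximum
degree~$\varDelta$. Suppose that each colour appears on exactly $k$ edges,
where $k\ge\varDelta+3\varDelta^{2/3}\log^3\varDelta$. Then $E(G)$ can be
partitioned into $k$ matchings, each having exactly one edge of each colour.
\end{corollary}
\begin{proof}
Let $A$ be the set of colours, let $B:=V(G)$, and form $H$ by adding to each
edge its colour. Apply Theorem~\ref{t:index} with $r=2$ and $C=1$, checking B3
as in the proof of Theorem~\ref{t:main}.
\end{proof}

\section{Appendix}\label{s:appendix}

Nothing in this section depends on the hypergraph $H$. We keep the asymptotic
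conventions of Section~\ref{s:label}, with $s$ and $C$ fixed, and the notation
in~\eqref{deltadef}.

\subsection{Probabilistic inequalities}

\begin{lemma}\label{l:concentration}
Let $Z_1,\ldots,Z_n$ be independent random variables, each taking finitely
many values, and let $t>0$.
\begin{itemize}\itemsep=0pt
\item[(a)] Suppose that $\sum_i\Prob(Z_i\ne0)\le m$, and that
$X=X(Z_1,\ldots,Z_n)$ changes by at most $c$ when one argument is changed. Then
\[
    \Prob\bigl(\abs{X-\E X}\ge t\bigr)
    \le2\exp\Bigl(-\frac{t^2}{2c^2m+2ct}\Bigr).
\]
\item[(b)] Suppose that $X$ is a sum of indicators, each determined by a subset
of the variables, and that each of these subsets meets at most $g$ of the
others. Then
\[
    \Prob\bigl(\abs{X-\E X}\ge t\bigr)
    \le2(g+1)\exp\Bigl(-\frac{t^2}{2(g+1)^2(\E X+t)}\Bigr).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Expose the variables in order. The $i$th increment of the Doob martingale of
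$X$ is at most $c$ in absolute value. Its conditional variance is at most
$c^2\Prob(Z_i\ne0)$, as we see by comparing it with its value at $Z_i=0$.
Freedman's inequality~\cite{Freedman} states that a martingale with increments
bounded by $c$ and total conditional variance at most $V$ deviates from its
mean by $t$ or more with probability at most $2\exp(-t^2/(2V+2ct))$. This
gives~(a).

For (b), divide the indicators greedily into $g+1$ classes, so that those in
the same class depend on disjoint sets of variables. Apply (a) to the sum of
each class, with $c=1$ and deviation $t/(g+1)$.
\end{proof}

The Lov\'asz local lemma~\cite[Chapter~5]{AS} states that finitely many events
can be avoided simultaneously if each has probability at most $q$, each is
mutually independent of all but at most $g$ of the others, and
$eq(g+1)\le1$. We use it only in the following form.

\begin{lemma}\label{l:local}
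Consider finitely many uniformly negligible events, determined by independent
random variables. Suppose that each event depends on $k^{O(1)}$ variables and
each variable affects $k^{O(1)}$ events. Then, for sufficiently large $k$,
there is an outcome in which none of the events occurs.
\end{lemma}

\subsection{Random matchings and proof of Lemma~\ref{l:nibble}}\label{s:nibble}

We begin with a single round. Let $F$ be an $s$-uniform hypergraph with
codegrees at most $C$ and degrees $d_F(v)\le2D$, where $D\ge\log^2k$. Put
$\pi:=2\theta/D$. For an edge $f$, let $n_f\le2sD$ be the number of other edges
that meet it. Then $(1-\pi)^{n_f}\ge1-4s\theta=\frac12$. So we can define
independent random variables $Z_f\in\{0,1,2\}$ by
\[
   \Prob(Z_f\ne0)=\pi,\qquad
   \Prob(Z_f=2)=\frac{\pi}{2(1-\pi)^{n_f}}\,.
\]
Say that $f$ is \textit{chosen} if $Z_f=2$ and $Z_g=0$ for every other edge $g$
that meets~$f$. The chosen edges form a matching, and each edge is chosen with
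probability exactly $\theta/D$. Hence a vertex $v$ is uncovered with
probability
\[
    \sigma_v:=1-\theta d_F(v)/D .
\]
The use of extra random choices to equalise probabilities, here and below, is
a standard device; see~\cite{Kahn,MR}.

\begin{lemma}\label{l:round}
The matching of chosen edges has the following properties.
\begin{itemize}\itemsep=0pt
\item[(a)] A set $S$ of at most $s$ vertices is free with probability
  $\prod_{v\in S}\sigma_v+O(1/D)$.
\item[(b)] Consider $N\ge\log^2k$ sets, each of at most $s$ vertices, with no
  vertex in more than $C$ of them. Give each set a coin of arbitrary bias,
  independent of everything else. Let $X$ be the number of sets that are free
  and whose coins show heads. Then the event $\abs{X-\E X}>N^{1/2}\log k$ is
  negligible.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), let $U\subseteq S$ have size $j\ge1$. The probability that some chosen
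edge contains two vertices of $U$ is $O(1/D)$. Outside this event, $U$ is
completely covered if and only if there is a tuple $(f_v)_{v\in U}$ of pairwise
disjoint chosen edges with $v\in f_v$. There can be at most one such tuple.

For distinct $u,v$, at most $C$ edges $f_u\ni u$ contain $v$, and every other
edge $f_u\ni u$ meets at most $sC$ edges containing~$v$. So the number of
tuples of pairwise disjoint edges is $\prod_{v\in U}d_F(v)-O(D^{j-1})$. At most
$s^2C$ edges meet both of two disjoint edges, so the edges of a given tuple are
all chosen with probability
$(\theta/D)^j(1-\pi)^{-O(1)}=(\theta/D)^j(1+O(1/D))$. Therefore $U$ is
completely covered with probability $\prod_{v\in U}(1-\sigma_v)+O(1/D)$, and
(a) follows by inclusion--exclusion.

For (b), note that changing $Z_f$ can only affect whether edges meeting $f$ are
chosen. At most $s$ of those edges are chosen before the change, and at most
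$s$ after it. So $X$ changes by at most $c:=2s^2C$. Changing a coin changes $X$
by at most one.

We expose the variables in two stages. The first stage consists of the coins,
and of $Z_f$ for the at most $2sDN$ edges $f$ that meet one of the $N$ sets.
The expected number of these $Z_f$ that are nonzero is at most
$2sDN\pi=N/2$. The conditional expectation $X'$ of $X$ given the first stage
also changes by at most $c$ when one variable changes. By
Lemma~\ref{l:concentration}(a), outside a negligible event we have
$\abs{X'-\E X}\le\frac12N^{1/2}\log k$, and at most $N$ of the exposed
variables $Z_f$ are nonzero.

Fix such an outcome of the first stage. Now $X$ depends only on those unexposed
$Z_g$ for which $g$ meets an exposed edge $f$ with $Z_f\ne0$. There are at most
$2sDN$ of these. So Lemma~\ref{l:concentration}(a), with $m=N/2$, shows that
the event $\abs{X-X'}>\frac12N^{1/2}\log k$ is negligible.
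\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nibble}]
For $t\ge0$, define
\[
   \xi_t:=\bigl(\sigma^{(s-1)t}k\bigr)^{-1/2}\log^{5/4}k,
   \qquad
   D_{t+1}:=D_t\,(\sigma-\theta\xi_t)^s/\sigma .
\]
The numbers $\xi_t$ increase geometrically and $\xi_T\le\log^{-1/4}k$, so
$\sum_{t\le T}\xi_t=o(1)$. Hence, uniformly for $t\le T$,
\begin{equation}\label{Dt}
   D_t=(1+o(1))\sigma^{(s-1)t}D_0\ge\tfrac13\log^3k
   \qquad\text{and}\qquad D_t^{-1/2}\log k=o(\xi_t).
\end{equation}

We build the matching in $T$ rounds. After $t$ rounds we will have a
subhypergraph $F_t$ of $F$ whose vertices are precisely the vertices still
uncovered, and whose degrees are all $(1\pm\xi_t)D_t$. For each test family
$\calT$, with members of size $j$, the number $N_t$ of free members will
satisfy $N_t\ge\frac12\sigma^{jt}\abs\calT$. These conditions hold for
$F_0:=F$.

Suppose they hold up to some $t<T$. Choose a random matching of $F_t$ as above,
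with $D=D_t$. Put $\sigma_*:=\sigma-\theta\xi_t$, so that
$\sigma_*\le\sigma_v\le\sigma+\theta\xi_t$ for all~$v$. Independently of
everything else, \textit{retain} each edge $f$ of $F_t$ with probability
$\prod_{u\in f}(\sigma_*/\sigma_u)$. Let $F_{t+1}$ consist of the uncovered
vertices and the retained free edges.

For a vertex $v$ of $F_t$, let $X_v$ be the number of retained edges $f\ni v$
such that $f\setminus\{v\}$ is free. If $v$ remains uncovered, this is its
degree in $F_{t+1}$. Write $d_{F_t}(v)=(1+z)D_t$, where $\abs z\le\xi_t$. Then
$\sigma_v=\sigma-\theta z$, and Lemma~\ref{l:round}(a) gives
\[
   \E X_v=d_{F_t}(v)\,\frac{\sigma_*^s}{\sigma_v}+O(1)
   =D_{t+1}\,\frac{1+z}{1-\theta z/\sigma}+O(1)
   =D_{t+1}\Bigl(1+\frac z\sigma+O(\xi_t^2)\Bigr)+O(1).
\]
No vertex lies in more than $C$ of the sets $f\setminus\{v\}$. So, by
Lemma~\ref{l:round}(b) and~\eqref{Dt}, outside a negligible event we have
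\begin{equation}\label{degreestep}
   \Bigl|\frac{X_v}{D_{t+1}}-1\Bigr|\le\bigl(\sigma^{-1}+o(1)\bigr)\xi_t
   \le\sigma^{-3/2}\xi_t\le\xi_{t+1}.
\end{equation}
The last inequality uses $s\ge4$.

Next consider a test family. We have
$N_t\ge\frac12\sigma^{-(T-t)}\log^3k$. Apply Lemma~\ref{l:round} to its $N_t$
free members, using coins that always show heads. Outside a negligible event,
\begin{equation}\label{teststep}
   N_{t+1}=\sigma^jN_t
   \Bigl(1+O\bigl(\xi_t+\sigma^{(T-t)/2}\log^{-1/2}k\bigr)\Bigr).
\end{equation}

Each of these negligible events concerns a set of $O(k)$ vertices. It depends
only on the variables belonging to edges that meet this set and to edges that
meet those edges. Degrees are $O(k)$, and each vertex occurs in at most $k^2$
test families. So Lemma~\ref{l:local} provides an outcome in which
\eqref{degreestep} and~\eqref{teststep} hold for all vertices and all test
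families.

The relative errors in~\eqref{teststep} have sum $o(1)$ over $0\le t<T$.
Therefore $N_{t+1}=(1+o(1))\sigma^{j(t+1)}\abs\calT$, and the induction
continues. The union of the matchings from the $T$ rounds is a matching of $F$
with $N_T=(1+o(1))\delta^j\abs\calT$ for every test family, as required.
\end{proof}

\end{document}
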